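# TROPICAL CHOW FORMS

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

This paper proves Tripoli's reconstruction conjecture for tropical Chow hypersurfaces and constructs a Chow variety for tropical cycles.

Fix $0\le r<n$ and put $k=n-r-1$. An $r$-dimensional subvariety of $\mathbb P^n$ is determined by the hypersurface of $k$-planes that meet it, and the Chow variety is built on this fact [CW]. Now let $X$ be a tropical $r$-cycle in $V=\mathbb R^{n+1}/\mathbb R(1,\dots,1)$, that is, a finite balanced polyhedral complex with rational slopes and integer weights, up to refinement. We do not assume that $X$ comes from an algebraic variety.

Fink [F] tested $X$ against the translates of one tropical $k$-plane. This recovers the Chow polytope, but he found distinct tropical varieties with the same Chow polytope. Tripoli [T] used the whole tropical Grassmannian and obtained a weighted hypersurface $Z_X$ in it, the *tropical Chow hypersurface* of $X$.

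**[Q1]** Does $Z_X$ determine $X$?

Tripoli conjectured that it does, and proved this for curves in three-space. He proposed it as an approach to a second question.

**[Q2]** Is there a tropical Chow variety, that is, a polyhedral space whose points are the effective tropical cycles of given dimension and degree?

Such spaces are known for points, for hypersurfaces and in degree one (see [SS], [F]). The tropicalized Hilbert scheme does not answer [Q2]: it sees only realizable cycles, and different points can give the same one [AN].

**Both questions have a positive answer in every dimension and codimension.** The map $X\mapsto Z_X$ is injective on all tropical cycles, effective or not (Theorem 2). The effective cycles of dimension $r$ and degree $d$ in tropical projective space form a compact polyhedral subset of another tropical projective space (Theorem 4). We describe this subset by a tropical version of the conditions of Chow and van der Waerden (Theorem 3).

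In §1 we show that a finite difference of tropical linear forms isolates any given point.

In §2 we form the incidence divisor of $X$ in the space of $(r+1)$-tuples of hyperplanes. Its equation is the tropical Chow form $f_X$.

In §3 we compare two restrictions of this divisor and answer [Q1].

In §4 we determine which tropical polynomials are Chow forms, and in §5 we deduce the answer to [Q2].

The Appendix states the standard results (A1)–(A5) that we use, and proves a base change formula.

## 1. Two lemmas on hyperplanes.

We use the max convention. Tropical projective space $\mathbb{TP}^n$ is compact. It is the union of the strata $V_I=\mathbb R^I/\mathbb R(1,\dots,1)$, for $\emptyset\ne I\subset\{0,\dots,n\}$, where $I$ is the set of coordinates different from $-\infty$. The open stratum is $V$. An *$r$-cycle on $\mathbb{TP}^n$* is a sum $X=\sum X_I$ of tropical $r$-cycles in the strata.

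For $u\in\mathbb R^{n+1}$ and $x\in\mathbb{TP}^n$, normalized by $\max x_i=0$, put
$$\langle u,x\rangle=\max_i\,(u_i+x_i).$$
This is continuous in $(u,x)$. We extend it, and any other function of $x$, additively to zero-cycles. Note that $\langle 0,z\rangle=0$.

Let $A(u,x)$ be the set of indices where the maximum is attained. The hyperplane $H_u$ is the closed set where $|A(u,x)|\ge2$. For $w=(u_1,\dots,u_r)$ we define a zero-cycle by stable intersection in each stratum:
$$z_X(w)=\sum_I X_I\cdot H_{u_1}\cdots H_{u_r}.$$

Write $e_S=\sum_{i\in S}e_i$. Given $I$, $p\in\mathbb R^{n+1}$ and $\varepsilon>0$, put
$$\beta(y)=\sum_{S\subset I}(-1)^{|S|+1}\langle p+\varepsilon e_S,y\rangle,$$
$$N(p,\varepsilon)=\Big\{y\in\mathbb{TP}^n:\ \max_i\,(p_i+y_i)\le\varepsilon+\min_{i\in I}\,(p_i+y_i)\Big\}.$$

**Lemma 1.**

a) *One has $\beta(y)=\max\big(0,\ \varepsilon+\min_{i\in I}(p_i+y_i)-\max_i(p_i+y_i)\big)$. In particular $\beta$ vanishes outside $N(p,\varepsilon)$.*

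b) *Let $O$ be a neighbourhood in $\mathbb{TP}^n$ of a point $x\in V_I$. For some $\varepsilon$ and all $p$ in a nonempty open set, $\beta(x)>0$ and $N(p,\varepsilon)\subset O$.*

c) *A zero-cycle $z$ is determined by the function $\langle\cdot,z\rangle$. The map $z\mapsto\langle\cdot,z\rangle$ is a homeomorphism from $\mathrm{Sym}^d\,\mathbb{TP}^n$ onto a compact set of functions, for pointwise convergence.*

**Proof.** Put $a_i=p_i+y_i$. For large $R$,
$$\max_i a_i=R-\int_{-R}^R\prod_i\mathbf 1[t\ge a_i]\,dt.$$
Taking the alternating sum gives
$$\beta(y)=\int\prod_{i\in I}\mathbf 1[a_i\le t<a_i+\varepsilon]\ \prod_{i\notin I}\mathbf 1[t\ge a_i]\,dt,$$
which is a).

For b), take $|p_i+x_i|<\varepsilon/2$ for $i\in I$ and $p_l>1/\varepsilon$ for $l\notin I$. Then $\beta(x)>0$. If $y\in N(p,\varepsilon)$, then for $i,j\in I$ and $l\notin I$,
$$|(y_i-y_j)-(x_i-x_j)|\le2\varepsilon,\qquad y_l-y_i\le 2\varepsilon-x_i-1/\varepsilon.$$
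So $y\in O$ when $\varepsilon$ is small.

Suppose $\langle\cdot,z\rangle=0$. Then $\beta(z)=0$ for every $\beta$. By b) we can choose $\beta$ nonzero at one point of $z$ and zero at the others, so $z=0$. The last assertion follows because $\mathrm{Sym}^d\,\mathbb{TP}^n$ is compact. ∎

A *root* of $V_I$ is a linear form $x_a-x_b$ with $a\ne b$ in $I$. We say that $u$ *has this root at $x$* if $A(u,x)=\{a,b\}$. Any root can be prescribed at any point of $V_I$.

For an $r$-cell $\sigma$ and roots $\alpha=(\alpha_1,\dots,\alpha_r)$, let $\det_\sigma\alpha$ be their determinant on a basis of the lattice of $\sigma$. The roots $x_i-x_{i_0}$ form a basis of the dual lattice of $V_I$, and the lattice of $\sigma$ is saturated. Therefore
$$\gcd_\alpha\ \det\nolimits_\sigma\alpha=1.\tag{1}$$

**Lemma 2.** *Let $x$ be interior to an $r$-cell $\sigma$ of $X$ of weight $m_\sigma$, and let $u_j$ have the root $\alpha_j$ at $x$ for $1\le j\le r$. Then $x$ has multiplicity $m_\sigma|\det_\sigma\alpha|$ in $z_X(w)$. Consequently the map $w\mapsto z_X(w)$ determines $X$.*

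**Proof.** Near $x$ we are intersecting affine spaces, and this is the usual lattice index formula. If $z_X=0$, then (1) shows that all weights vanish. Apply this to a difference of two cycles. ∎

## 2. Construction of the Chow form.

Let $U=(\mathbb R^{n+1})^{r+1}$, with points $\mathbf u=(u_0,\dots,u_r)$. A function on $U$ is *symmetric* if it is invariant under permutations of the rows $u_j$. Let $M$ be the set of nonnegative integer $(r+1)\times(n+1)$ matrices with all row sums equal to $d$.

Put $\Lambda_{\mathbf u}=H_{u_0}\cdots H_{u_r}$. This is a tropical $k$-plane in $V$, dual to a Stiefel tropical linear space [FR]. We write $\boxplus$ for the stable Minkowski sum, the push-forward of a product of cycles under addition.

Let $K$ be an algebraically closed valued field with value group $\mathbb R$, and put $\mathrm{trop}=-\mathrm{val}$. Any real-valued field has such an extension, and extending the field does not change tropicalizations. An irreducible subvariety of $\mathbb P^n_K$ is tropicalized in the stratum of its generic point.

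**Theorem 1.** *For each $r$-cycle $X$ on $\mathbb{TP}^n$ there is a unique symmetric function $f_X:U\to\mathbb R$ with $f_X(0)=0$ and*
$$f_X(u,w)-f_X(0,w)=\langle u,z_X(w)\rangle\quad\text{for all }u,w.\tag{P}$$
*The degree $d$ of $z_X(w)$ is independent of $w$; it is the degree of $X$. Moreover:*

1) *$f_X$ is piecewise affine, is additive in $X$, and determines $X$.*

2) *If $X$ is effective, then $f_X(\mathbf u)=\max_{q\in M}(c_q+q\cdot\mathbf u)$ for some $c_q\in\mathbb R\cup\{-\infty\}$.*

3) *If $X$ lies in $V\simeq\{a\in\mathbb R^{n+1}:a_0=0\}$, the function $a\mapsto f_X(u_0-a,\dots,u_r-a)$ has divisor $X\boxplus(-\Lambda_{\mathbf u})$.*

4) *If $X$ is the tropicalization of an effective cycle $\mathcal X$ in $\mathbb P^n_K$, then $f_X$ is, up to a constant, the tropicalization of the Chow form of $\mathcal X$, written in the coefficients of $r+1$ linear forms.*

**Proof.** Applying (P) to one row at a time gives
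$$f_X(\mathbf u)=\sum_{j=0}^r\big\langle u_j,\ z_X(u_0,\dots,u_{j-1},0,\dots,0)\big\rangle.\tag{2}$$
This proves uniqueness and additivity.

For existence we may assume that $X\neq0$ lies in one stratum $V_I$. Fix $i_0\in I$ and put $h_j(x,\mathbf u)=\max_{i\in I}(u_{ji}+x_i)-x_{i_0}$. The *incidence divisor* of $X$ is
$$D_X=(\mathrm{pr}_U)_*\big(h_0\cdots h_r\cdot(X\times U)\big).$$
It has codimension one in $U$. By (A2) it is the divisor of a piecewise affine function $g$ with integer slopes.

Apply the base change formula of the Appendix to $u\mapsto(u,w)$. It shows that $g(\cdot,w)$ and $\langle\cdot,z_X(w)\rangle$ have the same divisor. Hence
$$g(u,w)-g(0,w)=\langle u,z_X(w)\rangle+\ell_w(u)$$
with $\ell_w$ linear.

We claim that $\ell_w$ and $d_w=\deg z_X(w)$ do not depend on $w$. We may assume $r\ge1$, so that $|I|\ge2$. The function $g$ is Lipschitz, and $\langle u,z_X(w)\rangle-d_w\max_{i\in I}u_i$ is bounded in $u$. So
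$$(d_w-d_{w'})\max_{i\in I}u_i+\ell_w(u)-\ell_{w'}(u)$$
is bounded, hence zero by homogeneity. The maximum is not linear, and the claim follows.

The same argument applies to each row. Subtracting $g(0)$ and the $r+1$ linear forms from $g$, we obtain a function $f_X$ that vanishes at $0$ and satisfies the analogue of (P) in every row. These conditions determine it. They are invariant under permutations of the rows, so $f_X$ is symmetric.

1) By (P) and Lemma 1, $f_X$ determines $z_X$. By Lemma 2 it determines $X$.

2) The $h_j$ are convex, so $D_X$ is effective and $f_X$ is convex. By (P), its slopes lie in $M$.

3) Apply base change to $a\mapsto(u_0-a,\dots,u_r-a)$. In the coordinates $(x,y)$ with $y=x-a$, the cycle to be pushed forward is $X\times\Lambda_{\mathbf u}$, and the projection is $(x,y)\mapsto x-y$.

4) We may assume $\mathcal X$ irreducible. Let $R$ be its Chow form and $G$ the tropicalization of $R$. Permuting the rows changes $R$ only by a sign, so $G$ is symmetric.

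Fix $w$ and lift it to linear forms $\tilde w$ with generic residues. Then $R(\cdot,\tilde w)$ tropicalizes to $G(\cdot,w)$. The intersection of $\mathcal X$ with $\{\tilde w=0\}$ is finite and lies in the torus containing the generic point of $\mathcal X$. By (A4) it tropicalizes to $z_X(w)$.

Up to a scalar, $R(\cdot,\tilde w)$ is the product of the linear forms given by the points of this intersection [GKZ, Ch. 3]. So $G$ satisfies (P). ∎

**Remark.** Formula (2) is the tropical form of the change-of-metrics formula for local heights, and its symmetry is Weil reciprocity; see [BGK] for a general theory. For $\mathbf u=0$, the divisor in 3) is the one studied by Fink [F].

## 3. Reconstruction from the Chow hypersurface.

Let $T$ be the torus of $\mathbb P^n_K$, and $T_P$ the torus of the Plücker space of $k$-planes. The action of $T$ on Plücker coordinates is given by
$$\psi:T\to T_P,\qquad t\mapsto\Big(\prod_{i\in J}t_i\Big)_{|J|=k+1}.$$
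Let $\varphi$ be the tropicalization of $\psi$. Let $G^\circ$ be the part of the Grassmannian in $T_P$, and $G_1^\circ\subset G^\circ$ the variety of planes through $(1:\dots:1)$. Put $\Gamma=\mathrm{Trop}\,G_1^\circ$.

The tropical Chow hypersurface of an $r$-cycle $X$ in $V$ is the cycle
$$Z_X=\varphi_*X\boxplus\Gamma.$$
When $X=\mathrm{Trop}\,\mathcal X$, it is the tropicalization of the classical Chow hypersurface of $\mathcal X$, and its support is the set of points of the tropical Grassmannian whose plane meets $X$ [T].

**Theorem 2.** *For tropical $r$-cycles $X,X'$ in $V$, with $0\le r<n$, the following are equivalent:*

1) *$X=X'$;*

2) *$Z_X=Z_{X'}$;*

3) *$X\boxplus(-\Lambda_{\mathbf u})=X'\boxplus(-\Lambda_{\mathbf u})$ for all $\mathbf u\in U$.*

**Proof.** By additivity we may take $X'=0$. Clearly 1) implies 2).

**2) implies 3).** The characters of $T_P$ restrict to all the characters $t_a/t_b$ of $T$. So $\psi$ is a closed embedding, and we may write $T_P=T\times T'$, with tropicalization $V\times V'$. Since $G^\circ$ is $T$-invariant, $G^\circ=T\times B$ for a closed subvariety $B\subset T'$. Put $\delta=\dim B$.

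Let $L_b$ be the plane corresponding to $(1,b)$, intersected with $T$. The point $(t,b)$ corresponds to $tL_b$, so
$$G_1^\circ=\{(t,b):\ b\in B,\ t^{-1}\in L_b\}.$$
This variety has dimension $k+\delta$. A tropicalized linear space depends only on its tropical Plücker vector [SS], so $\mathrm{Trop}\,L_b$ depends only on $\mathrm{trop}\,b$.

Choose a split surjection $\rho:T'\to\mathbb G_m^\delta$ whose tropicalization, also written $\rho$, is injective on each cell of $\mathrm{Trop}\,B$. A general one will do. Fix $b_0\in B(K)$, and put
$$y=\rho(\mathrm{trop}\,b_0),\qquad E=V\times\rho^{-1}(y).$$
Then $E$ is the tropicalization of $T\times\rho^{-1}(\rho(b_0))$.

The set $\mathrm{Trop}\,B\cap\rho^{-1}(y)$ is finite. So $\Gamma\cap E$ is a finite union of sets $(-\mathrm{Trop}\,L_b)\times\{\mathrm{trop}\,b\}$, and it has the expected dimension $k$. By (A3),
$$\Gamma\cdot E=\sum_b m_b\,(-\mathrm{Trop}\,L_b)\times\{\mathrm{trop}\,b\}.$$
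Here $b$ runs over the finite set $B\cap\rho^{-1}(\rho(b_0))$, which contains $b_0$, and every $m_b$ is positive.

The cycle $E$ is cut out by the functions $\max(\rho_l-y_l,0)$, which are invariant under translation by $V$. The projection formula therefore gives
$$Z_X\cdot E=\sum_b m_b\,\big(X\boxplus(-\mathrm{Trop}\,L_b)\big)\times\{\mathrm{trop}\,b\}.$$
The part of this cycle over $\mathrm{trop}\,b_0$ is a positive multiple of $X\boxplus(-\mathrm{Trop}\,L_{b_0})$. As $Z_X=0$, this Minkowski sum vanishes.

Every plane $L\in G^\circ(K)$ is a translate of some $L_{b_0}$, so $X\boxplus(-\mathrm{Trop}\,L)=0$ for all such $L$. Finally, lift $\mathbf u$ to a matrix with generic residues. Its maximal minors are nonzero, so its kernel is a plane $L\in G^\circ(K)$. By (A4), $\mathrm{Trop}\,L=\Lambda_{\mathbf u}$. This proves 3).

**3) implies 1).** Write $\mathbf u-a$ and $w-a$ for the translation of every row by $-a$. By Theorem 1, 3), the function $a\mapsto f_X(\mathbf u-a)$ is affine for each $\mathbf u$. Since $f_X$ is Lipschitz, its linear part $\ell$ does not depend on $\mathbf u$. Thus
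$$f_X(\mathbf u-a)=f_X(\mathbf u)+\ell(a).$$
By (P), the difference $\langle u-a,z_X(w-a)\rangle-\langle u,z_X(w)\rangle$ is then independent of $u$.

Let $X_a$ be the translate of $X$ by $-a$. We have $H_{v-a}=H_v+a$ for every $v$, and $\langle u-a,x\rangle-\langle u,x-a\rangle$ is independent of $u$. It follows that
$$\big\langle u,\ z_{X_a}(w)-z_X(w)\big\rangle$$
is independent of $u$. It vanishes at $u=0$, so it is zero. Lemmas 1 and 2 give $X_a=X$ for all $a\in V$. Since $r<n$, this forces $X=0$. ∎

**Remark.** The weights of $Z_X$ are needed, even for curves in three-space. Let $X$ be the union of the three lines $\mathbb R(e_0+e_j)$, $j=1,2,3$. Let $\Lambda_0$ be the line with rays $-e_0,\dots,-e_3$ from the origin. We claim that any line $\Lambda$ of the tropical Grassmannian that meets $\Lambda_0$ also meets $X$.

By symmetry, suppose $p=-te_0\in\Lambda$ with $t\ge0$. If $p$ is on a ray of $\Lambda$ of direction $-e_j$ with $j\ne0$, then $p-te_j\in\Lambda\cap X$. Otherwise, suppose the rays of directions $-e_0$ and $-e_1$ share a vertex. On these two rays and the bounded edge we have $x_2=x_3$, while $x_0-x_1$ takes every real value. Again $\Lambda$ meets $X$. So $Z_X$ and $Z_{X+\Lambda_0}$ have the same support.

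## 4. A characterization of Chow forms.

Fix $d\ge1$. Let $\mathcal P$ be the set of functions $f_c(\mathbf u)=\max_{q\in M}(c_q+q\cdot\mathbf u)$ with $\max c_q=0$. The following conditions on $f\in\mathcal P$ are modelled on those of [CW].

**(W1)** The function $f$ is symmetric, and for each $w$ there is $z(w)\in\mathrm{Sym}^d\,\mathbb{TP}^n$ such that $f(u,w)-f(0,w)=\langle u,z(w)\rangle$ for all $u$.

**(W2)** The points of $z(u_1,\dots,u_r)$ lie on $H_{u_1}\cap\dots\cap H_{u_r}$.

**(W3)** The set $Y=\bigcup_w|z(w)|$ has dimension at most $r$ in each stratum.

By Lemma 1, $z(w)$ is unique and continuous in $w$. By (A5), each $Y\cap V_I$ is a finite union of relatively open polyhedra with rational slopes, so (W3) makes sense.

**Theorem 3.** *A function $f\in\mathcal P$ is the Chow form of an effective $r$-cycle of degree $d$ on $\mathbb{TP}^n$ if and only if it satisfies* (W1), (W2) *and* (W3).

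**Proof.** Necessity follows from Theorem 1. Sufficiency is clear for $r=0$, so let $r\ge1$. Choose a polyhedral complex $\Sigma_I$ with rational slopes whose support is the closure of $Y\cap V_I$ in $V_I$. Let $\Sigma$ be the union of these supports. We shall put weights on the $r$-cells.

**First step: points of $z(w)$ stay in their strata.**

Let $z_I(w)$ be the part of $z(w)$ in $V_I$, and $d_I(w)$ its degree. Since $f$ is Lipschitz, $\langle u,z(w)-z(w')\rangle$ is bounded in $u$. Replace $u$ by $tu$, divide by $t$, and let $t\to+\infty$. This gives
$$\sum_I\big(d_I(w)-d_I(w')\big)\max_{i\in I}u_i=0.$$
Lemma 1 c), applied to the origins of the strata, shows that each $d_I$ is constant.

A point can only lose finite coordinates in a limit. The total number of finite coordinates in $z(w)$ is constant, so none are lost. Hence each map $w\mapsto z_I(w)\in\mathrm{Sym}^{d_I}V_I$ is continuous.

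**Second step: transverse multiplicities.**

Call $(x,w)$ *transverse of type $(\sigma,\alpha)$* if $x$ is interior to an $r$-cell $\sigma$, each $u_j$ has the root $\alpha_j$ at $x$, and $\det_\sigma\alpha\ne0$.

In that case, for $w'$ near $w$, the hyperplanes of $w'$ meet $\Sigma_I$ in exactly one point near $x$. By (W2) and the first step, the multiplicity of this point in $z(w')$ is locally constant. The transverse pairs of a given type form a convex set. So the multiplicity depends only on the type. Call it $\mu(\sigma;\alpha)\in\mathbb Z_{\ge0}$. It is symmetric in the $\alpha_j$.

Call $w$ *generic* if $(x,w)$ is transverse for every $x\in\Sigma\cap H_{u_1}\cap\dots\cap H_{u_r}$. Almost every $w$ is generic. Indeed, consider the pairs $(x,w)$ with $x$ interior to a given $e$-cell and with given sets $A_j=A(u_j,x)$ of size at least two. They form a set of dimension
$$e+r(n+1)-\sum_j(|A_j|-1).$$
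Its projection to the space of $w$ has interior points only in the transverse case.

We record a consequence: *for generic $w$, the multiplicity of a point $y$ in $z(w)$ depends only on $y$ and on the sets $A(u_j,y)$.*

**Third step: the ratio $\mu(\sigma;\alpha)/|\det_\sigma\alpha|$ depends only on $\sigma$.**

Let $\sigma\subset V_I$. Any two $r$-tuples of roots that are independent on $\sigma$ are linked by permutations and by exchanges of one root at a time. So fix $\alpha_2,\dots,\alpha_r$, independent on $\sigma$, and let $\theta$ span their common kernel in the direction space of $\sigma$. The number $|\det_\sigma(\gamma,\alpha_2,\dots,\alpha_r)|$ is a fixed multiple of $|\gamma(\theta)|$. Put $\mu_\gamma=\mu(\sigma;\gamma,\alpha_2,\dots,\alpha_r)$. We must show that $\mu_\gamma/\gamma(\theta)$ is the same for all roots $\gamma$ with $\gamma(\theta)>0$.

Choose $\bar w=(u_2,\dots,u_r)$ such that:

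- at some interior point of $\sigma$, each $u_j$ has the root $\alpha_j$;
- $C=\Sigma\cap H_{u_2}\cap\dots\cap H_{u_r}$ has dimension at most one in each stratum;
- $(u,\bar w)$ is generic for almost every $u$.

The first condition holds on a nonempty open set, and the other two hold almost everywhere. In this step we write $z(u)$ for $z(u,\bar w)$. By (W2) its points lie in $C$.

The points described in the first condition fill an open segment of direction $\theta$. The parts of $C$ in other strata have only finitely many limit points in $V_I$. Choose $x$ on the segment away from these points, and put $x(s)=x+s\theta$.

For each root $\gamma=x_a-x_b$ with $\gamma(\theta)>0$, choose $v^\gamma$ having this root at $x$. Put $v_t^\gamma=v^\gamma-t\gamma(\theta)e_a$. Take $s_0>0$ so small that, for $|s|,|t|\le s_0$, the point $x(s)$ is on the segment and $A(v_t^\gamma,x(s))\subset\{a,b\}$. Then $x(s)\in H_{v_t^\gamma}$ exactly when $s=t$, and
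$$\langle v_t^\gamma,x(s)\rangle=\gamma(\theta)\max(0,s-t)+(\text{a term independent of }t).\tag{3}$$

Choose a neighbourhood $O$ of $x$ in $\mathbb{TP}^n$ with $C\cap O\subset\{x(s):|s|<s_0\}$. Choose $p,\varepsilon$ as in Lemma 1 b), with all $(p+\varepsilon e_S,\bar w)$ generic, and put
$$\zeta=\sum_{S\subset I}(-1)^{|S|+1}z(p+\varepsilon e_S).$$

If $y\notin N(p,\varepsilon)$, some $i\in I$ satisfies $p_i+y_i+\varepsilon<\max_l(p_l+y_l)$. Adding $i$ to $S$, or removing it, then leaves $A(p+\varepsilon e_S,y)$ unchanged. By the second step, the multiplicities of $y$ in this sum cancel in pairs. So $\zeta$ is supported in $C\cap O$, and we can write $\zeta=\sum_s\zeta_s\,[x(s)]$.

We now use the symmetry of $f$. By (W1),
$$\langle u,z(v)-z(0)\rangle=\langle v,z(u)-z(0)\rangle,$$
because both sides equal $f(u,v,\bar w)-f(0,v,\bar w)-f(u,0,\bar w)+f(0,0,\bar w)$. The alternating sum over $u=p+\varepsilon e_S$ gives
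$$\beta(z(v))-\beta(z(0))=\langle v,\zeta\rangle.$$

Take $v=v_t^\gamma$. The only point of $z(v)$ that can lie in $O$ is $x(t)$, and its multiplicity is $\mu_\gamma$. With (3) we obtain
$$\mu_\gamma\,\beta(x(t))=\gamma(\theta)\,\Phi(t)+\text{const},\qquad\Phi(t)=\sum_s\zeta_s\max(0,s-t).$$
Compare $t=0$ with $t=s_0$, where $\beta(x(t))$ vanishes:
$$\frac{\mu_\gamma}{\gamma(\theta)}=\frac{\Phi(0)-\Phi(s_0)}{\beta(x)}.$$
The right side does not involve $\gamma$, as required.

Let $m_\sigma\ge0$ be the common ratio $\mu(\sigma;\alpha)/|\det_\sigma\alpha|$. By (1) it is an integer.

**Fourth step: balancing.**

Let $x$ be interior to an $(r-1)$-cell $\tau$ of $\Sigma_I$. Choose roots $\alpha_2,\dots,\alpha_r$ with $\kappa=|\det_\tau(\alpha_2,\dots,\alpha_r)|\ne0$. For each $r$-cell $\sigma\supset\tau$, represent its primitive normal vector, modulo the real span of $\tau$, by a vector $\nu_\sigma$ killed by these roots. For every root $\gamma$,
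$$|\det\nolimits_\sigma(\gamma,\alpha_2,\dots,\alpha_r)|=\kappa\,|\gamma(\nu_\sigma)|.$$

Choose $w$ with the roots $\gamma,\alpha_2,\dots,\alpha_r$ at $x$. Near $x$, its last $r-1$ hyperplanes cut $\Sigma_I$ along the half-lines $x+\mathbb R_{\ge0}\nu_\sigma$. Move the first hyperplane to $\gamma=\gamma(x)+t$.

For small $t>0$, the total multiplicity of $z_I$ near $x$ is the sum of $\kappa\,m_\sigma|\gamma(\nu_\sigma)|$ over the cells with $\gamma(\nu_\sigma)>0$. For small $t<0$ it is the same sum over the cells with $\gamma(\nu_\sigma)<0$. The two sums agree by continuity. Thus $\gamma(\sum m_\sigma\nu_\sigma)=0$ for every root $\gamma$, so $\sum m_\sigma\nu_\sigma=0$.

**End of the proof.** The weights $m_\sigma$ define an effective $r$-cycle $X$. By Lemma 2, $z_X(w)=z(w)$ for generic $w$, so $X$ has degree $d$. By continuity, $f-f_X$ is independent of the first row. It is symmetric and vanishes at $0$, so $f=f_X$. ∎

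**Example.** Take $r=d=1$, $n=3$ and $f(u,v)=\max_{i\ne j}(p_{ij}+u_i+v_j)$, with $p$ symmetric and $\max p_{ij}=0$. Conditions (W1) and (W2) always hold, with $z(v)_i=\max_{j\ne i}(p_{ij}+v_j)$. Take $p_{01}=p_{23}=0$ and the other $p_{ij}$ equal to $-1$, so that the tropical Plücker relation fails. Then $z(v)=(v_1,v_0,v_3,v_2)$ for $v$ near $0$, and these points fill an open subset of $V$. So (W3) cannot be omitted.

## 5. The tropical Chow variety.

The *Chow coordinates* of an effective $r$-cycle $X$ of degree $d$ are
$$c_q(X)=\inf_{\mathbf u}\big(f_X(\mathbf u)-q\cdot\mathbf u\big),\qquad q\in M.$$
They define a point $c(X)\in\mathbb{TP}^{|M|-1}$. Let $\mathcal C_{r,d,n}$ be the set of these points.

**Theorem 4.**

1) *The map $X\mapsto c(X)$ is a bijection from the effective $r$-cycles of degree $d$ on $\mathbb{TP}^n$ to $\mathcal C_{r,d,n}$.*

2) *The set $\mathcal C_{r,d,n}$ is compact. It meets each stratum of $\mathbb{TP}^{|M|-1}$ in a finite union of rational polyhedral cones.*

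3) *One has $c(X_\nu)\to c(X)$ if and only if $z_{X_\nu}(w)\to z_X(w)$ for every $w$.*

4) *The tropicalizations of effective cycles in $\mathbb P^n_K$ form a closed polyhedral subset of $\mathcal C_{r,d,n}$.*

**Proof.** Call $c\in\mathbb{TP}^{|M|-1}$ *saturated* if $c_q=\inf_{\mathbf u}(f_c(\mathbf u)-q\cdot\mathbf u)$ for all $q$. Each function in $\mathcal P$ has exactly one saturated coefficient vector. Together with Theorem 1, this proves 1).

By linear programming duality, $c$ is saturated if and only if $c_q\ge\sum\lambda_lc_{q_l}$ whenever $q=\sum\lambda_lq_l$ is a convex combination, with positive coefficients, of affinely independent points of $M$. These are finitely many closed conditions. So the saturated vectors form a compact set, and $c\mapsto f_c$ is a homeomorphism from this set to $\mathcal P$, for pointwise convergence. Now 3) follows from (P) and Lemma 1 c) in one direction, and from formula (2) in the other.

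For 2), fix a stratum of $\mathbb{TP}^{|M|-1}$. Saturation and (W1)–(W3) are first-order conditions on $c$ in the ordered group $(\mathbb R,+,<)$, without parameters. Here a quantifier over $\mathbb{TP}^n$ is split over the finitely many strata. Condition (W3) says that, for $J\subset I$ with $|J|=r+2$, the coordinate projection $\pi_J(Y\cap V_I)\subset V_J$ has empty interior. By Theorem 3 and (A5), the part of $\mathcal C_{r,d,n}$ in the stratum is a finite union of relatively open rational cones. It remains to show that $\mathcal C_{r,d,n}$ is closed.

Let $c^\nu\in\mathcal C_{r,d,n}$ converge to $c$. We may assume that all $c^\nu$ lie in one stratum. Write $z_\nu$ and $Y_\nu$ for the corresponding data. The vector $c$ is saturated and $f_c$ is symmetric. By Lemma 1 c), each $z_\nu(w)$ converges to a cycle $z(w)$ satisfying (W1). Hyperplanes are closed, so (W2) holds.

To check (W3), fix $J$ with $|J|=r+2$. The projection $\pi_J$ is continuous on the open set $O_J\subset\mathbb{TP}^n$ where the coordinates in $J$ are finite. Each set $\pi_J(Y_\nu\cap O_J)$ has empty interior in $V_J$.

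By (A5), these sets are described by a single Boolean combination of linear inequalities in the point and in $c^\nu$. Away from the hyperplanes of these inequalities, membership is locally constant. Hence
$$\pi_J(Y_\nu\cap O_J)\subset\bigcup_{l=1}^{m}\{\ell_l=t_l^\nu\},$$
where $m$ and the nonzero linear forms $\ell_l$ do not depend on $\nu$.

Pass to a subsequence along which every $t_l^\nu$ converges in $[-\infty,+\infty]$. Each point of $Y$ is a limit of points of $Y_\nu$. So $\pi_J(Y\cap O_J)$ lies in at most $m$ hyperplanes, and (W3) holds. Theorem 3 gives $c\in\mathcal C_{r,d,n}$.

For 4), tropicalize the classical Chow variety in its Chow coordinates. The result is a compact polyhedral subset of $\mathbb{TP}^{|M|-1}$, and each of its points comes from a $K$-point ([P], [MS, Ch. 3 and 6]). By Theorem 1, 4), the set in question is its image under saturation. This map is continuous and, on each stratum, piecewise linear. ∎

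**Corollary.** *Two effective $r$-cycles in $\mathbb P^n_K$ have the same tropicalization if and only if their Chow forms tropicalize to the same function, up to a constant. For cycles defined over a trivially valued subfield, this means that their Chow forms, written in the coefficients of $r+1$ linear forms, have the same Newton polytope.*

**Proof.** Combine 1) and 4) of Theorem 1. ∎

Katz [K1] already studied tropicalization through algebraic Chow forms. The Corollary says exactly which information about the Chow form is equivalent to the tropical cycle. The Chow polytope, which by [F] is not enough, is the image of this Newton polytope under summation of the rows.

## Appendix

### I. Standard results.

Piecewise affine functions below are continuous and have finitely many pieces, with integer slopes.

**(A1)** ([AR], [K2].) A piecewise affine function $h$ and a tropical cycle $C$ give a cycle $h\cdot C$ of dimension one less. It equals the stable intersection of $C$ with the divisor of $h$. The operation is local, additive, commutative in the functions and compatible with products. It depends only on the restriction of $h$ to $C$. The result is effective if $h$ is convex and $C$ is effective. For an affine map $\pi$ with integer linear part, the projection formula $h\cdot\pi_*C=\pi_*(\pi^*h\cdot C)$ holds.

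**(A2)** ([MS, §3.3].) A cycle of codimension one in $\mathbb R^m$ is the divisor of a piecewise affine function, unique up to an affine function. The function is convex if the cycle is effective. The general case reduces to the effective one by adding multiples of the affine spans of the cells.

**(A3)** ([MS, §3.2], [OP, §5.1].) Every point of the tropicalization of a subvariety of a torus over $K$ comes from a $K$-point. If the tropicalizations of two subvarieties meet in the expected dimension, then so do the subvarieties, and their intersection cycle tropicalizes to the stable intersection.

**(A4)** ([MS, §3.6], [OP].) Let $\mathcal X$ be a subvariety of a coordinate torus of $\mathbb P^n_K$. Lift $u_1,\dots,u_s$ to linear forms with generic residues. Their zero loci meet $\mathcal X$ properly, and the intersection cycle tropicalizes to $\mathrm{Trop}\,\mathcal X\cdot H_{u_1}\cdots H_{u_s}$. Here "generic residues" means that, after each coefficient is divided by a fixed element of the same valuation, the residues lie in a suitable nonempty Zariski open set.

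**(A5)** ([D, Ch. 1].) The ordered group $(\mathbb R,+,<)$ has quantifier elimination. A definable set is therefore a finite union of relatively open polyhedra with rational slopes. If no parameters are used, these can be taken to be rational cones.

### II. Base change.

For incidence divisors of complex analytic cycles, compatibility with base change is proved in [BK]. The tropical statement follows from (A1).

**Proposition.** *Let $X$ be an $r$-cycle in $V_I$, and let $D_X=\operatorname{div}g$ be as in §2. For any affine map $\lambda:\mathbb R^s\to U$ with integer linear part,*
$$\operatorname{div}(g\circ\lambda)=(\mathrm{pr}_{\mathbb R^s})_*\big(\lambda^*h_0\cdots\lambda^*h_r\cdot(X\times\mathbb R^s)\big).$$

**Proof.** The graph $\Delta\subset U\times\mathbb R^s$ of $\lambda$ is cut out, with weight one, by the functions $\max(u_{ji}-\lambda_{ji}(t),0)$. Write $\mathbf c$ for intersection with all of these functions, and $\mathbf h$ for intersection with $h_0,\dots,h_r$. Let $\pi$ be the projection that forgets $V_I$. By commutativity and the projection formula,
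$$\pi_*\big(\mathbf h\cdot(X\times\Delta)\big)=\mathbf c\cdot\pi_*\big(\mathbf h\cdot(X\times U\times\mathbb R^s)\big)=\mathbf c\cdot g\cdot(U\times\mathbb R^s)=g\cdot\Delta.$$
The projection $\Delta\to\mathbb R^s$ is an isomorphism that preserves lattices, so this is the stated formula. ∎
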